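# The sharp regularity threshold for the 2D Boussinesq equations with vertical dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Titi proved global well-posedness of the two-dimensional Boussinesq equations with only vertical dissipation for data with one horizontal derivative in $L^2$. We show that the exact threshold is half a derivative. The system is globally well-posed for large data in $H^s_xL^2_y$ when $1/2<s<1$, and in the endpoint space $B^{1/2}_{2,1}(\mathbb R_x;L^2_y)$. Uniqueness holds among all Leray solutions. For $0<s\le 1/2$ we prove norm inflation in $H^s_xL^2_y$. We also construct global weak solutions for all data in $L^2\cap L^\infty$. The main new estimate bounds the vertical velocity in $L^3_tL^\infty$ using no derivative of the data.

## 1. Introduction

Let $U=(u,v)$ and $Z=(u,v,\theta)$. We study, on $\mathbb R^2$,

$$U_t+U\cdot\nabla U+\nabla p=\nu U_{yy}+\theta e_2,\qquad \operatorname{div}U=0,\qquad \theta_t+U\cdot\nabla\theta=\kappa\theta_{yy}.\tag{1.1}$$

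We take $\nu=\kappa=1$. Other positive values change only the constants in the dissipation terms and in the explicit formulas of Section 6. Initial velocities are always divergence free. We write $H^{s,0}=H^s(\mathbb R_x;L^2(\mathbb R_y))$.

### Known results

Cao and Wu [4], building on [1], proved that (1.1) has a unique global solution in $C([0,\infty);H^2)$ for every $Z_0\in H^2$. Their key estimate is $\|v\|_{L^r}\lesssim\sqrt{r\log r}$. They remark that a direct bound on $\int\|v\|_\infty^2dt$ does not appear plausible.

Li and Titi [9] lowered the hypothesis to $Z_0\in H^{1,0}$. Their uniqueness theorem requires both solutions to lie in $L^2_tH^1$. To our knowledge this is still the best large-data result for (1.1).

Even for $\theta\equiv0$, the known well-posedness results need a full derivative in the direction without dissipation [3, 10]. In that case Demmel and Wiedemann [6] recently proved weak–strong uniqueness when one solution lies in $L^2_tH^1$. They point out that for general $L^2$ data even existence is unknown, for lack of compactness.

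Half a derivative appears in the local and small-data theory of the three-dimensional anisotropic Navier–Stokes equations [5, 8, 12]. It also appears in a uniqueness theorem for the three-dimensional Boussinesq system [7].

### Results

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^2)$. Let $\hat f(\xi,y)$ be the unitary Fourier transform in $x$. For $r>0$ put

$$[f]_r^2=\iint\frac{r^2\xi^2}{1+r^2\xi^2}\,|\hat f(\xi,y)|^2\,d\xi\,dy .$$

The quantity $[f]_r$ is nondecreasing in $r$. It is comparable to the horizontal modulus of continuity $\sup_{|h|\le r}\|f(\cdot+h,\cdot)-f\|$. For $0<s<1$ and $1\le q\le\infty$ let

$$|f|_{s,q}=\big\|r^{-s}[f]_r\big\|_{L^q((0,\infty),dr/r)},\qquad \|f\|_{\mathcal B^s_q}=\|f\|+|f|_{s,q}.$$

Thus $\mathcal B^s_q=B^s_{2,q}(\mathbb R_x;L^2_y)$ and $\mathcal B^s_2=H^{s,0}$. For $1/2<s<1$,

$$H^{1,0}\subset\mathcal B^s_q\subset\mathcal B^{1/2}_1\subset H^{1/2,0}.$$

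Let $\mathbb P$ act as the Leray projector on the first two components and as the identity on the third. A *Leray solution* is a weakly continuous $L^2$-valued function $Z$, with $\operatorname{div}U=0$ and $Z_y\in L^2(0,T;L^2)$ for all $T$, which solves

$$Z_t-Z_{yy}+\mathbb P\operatorname{div}(U\otimes Z)=\mathbb P(0,\theta,0)$$

in distributions and satisfies, for all $t$,

$$\|Z(t)\|^2+2\int_0^t\|Z_y\|^2\le\|Z(0)\|^2+2\int_0^t\langle\theta,v\rangle.\tag{1.2}$$

**Theorem 1 (global well-posedness).** Assume either

$$\text{(a)}\quad \|Z_0\|_{\mathcal B^{1/2}_1}\le R,\qquad\text{or}\qquad\text{(b)}\quad \|Z_0\|+\|Z_0\|_\infty\le R .$$

(i) There is a global Leray solution $Z$ with datum $Z_0$ such that, for all $T,r>0$,

$$\sup_{t\le T}[Z(t)]_r^2+\int_0^T[Z_y]_r^2\,dt\le C(T,R)\,[Z_0]_r^2.\tag{1.3}$$

(ii) Suppose that $Z_0\in H^{1/2,0}$, which is automatic in case (a). Then $Z$ is the only Leray solution with datum $Z_0$. It belongs to $C([0,\infty);L^2)$ and satisfies (1.2) with equality. If $Z^n$ are any Leray solutions with $Z^n(0)\to Z_0$ in $L^2$, then $\sup_{t\le T}\|Z^n-Z\|\to0$ for every $T$.

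(iii) Let $\mathcal X=\mathcal B^{1/2}_1$, or $\mathcal X=\mathcal B^s_q$ with $1/2<s<1$ and $q<\infty$. Then $Z_0\mapsto Z$ is continuous from $\mathcal X$ to $C([0,T];\mathcal X)$ for every $T$.

**Theorem 2 (sharpness).** Let $0<s<1/2$ and $1\le q\le\infty$, or let $s=1/2$ and $1<q\le\infty$. For every $\varepsilon>0$ there are a smooth solution of (1.1) and a time $t_\varepsilon\in(0,\varepsilon)$ such that

$$\|Z(0)\|_{\mathcal B^s_q}<\varepsilon,\qquad \|\theta(t_\varepsilon)\|_{\mathcal B^s_q}>1/\varepsilon .$$

Hence, for $0<s<1$ and $q<\infty$, **the system is well-posed in $\mathcal B^s_q$ if and only if $s>1/2$ or $(s,q)=(1/2,1)$, and it is then globally well-posed.**

Both theorems rest on the following estimate.

**Theorem 3.** Every smooth solution with $\|Z_0\|+\|Z_0\|_\infty\le R$ satisfies

$$\int_0^T\|v\|_\infty^3\,dt\le C(T,R).$$

Theorem 1 appears to be new also for $\theta\equiv0$. Part (i)(b) gives existence for discontinuous data, such as temperature patches and vortex sheets with bounded velocity and finite energy. Theorem 2 disproves continuous dependence. We make no claim about uniqueness for data outside the class in (ii).

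Several ideas come from earlier work. Lemma 2.1, the frequency splitting of the pressure, and the role of $\int\|v\|_\infty^2$ come from [1, 4]. The duality argument for Theorem 3 is in the spirit of Nash [11]. Measuring differences of solutions with $-1/2$ derivatives is due to Iftimie [8]. The endpoint Besov space and the use of a logarithmic loss in such estimates follow Paicu [12]. Theorem 2 follows the strategy of Bourgain and Li [2], in which a flow of small norm strongly deforms a much finer perturbation.

### Conventions

A *smooth solution* is one in $C^\infty([0,\infty);H^k)$ for all $k$. Every datum in $\bigcap_kH^k$ generates one. Indeed, [4, Theorem 1.1] gives a global $H^2$ solution. Higher regularity persists by the standard estimate $\frac d{dt}\|Z\|_{H^k}\le C_k(1+\|\nabla Z\|_\infty)\|Z\|_{H^k}$ and the Brezis–Gallouet inequality.

Smooth solutions satisfy $\|\theta(t)\|_r\le\|\theta_0\|_r$ for $2\le r\le\infty$, and (1.2) with equality. In particular,

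$$\sup_{t\le T}\|Z\|^2+\int_0^T\big(\|Z_y\|^2+\|u_x\|^2\big)\le C(T)\|Z_0\|^2,\tag{1.4}$$

since $u_x=-v_y$. We often use the following inequalities, in which $\mathcal H$ is any Hilbert space of functions of $x$:

$$\sup_y\|f(\cdot,y)\|_{\mathcal H}^2\le\|f\|_{L^2_y\mathcal H}\|f_y\|_{L^2_y\mathcal H},\qquad \|f\|_{L^2_yL^\infty_x}^2\le\|f\|\,\|f_x\|.\tag{1.5}$$

## 2. The bound on the vertical velocity

We first record a version of [4, Proposition 3.1] with the dependence on the data that we need.

**Lemma 2.1.** A smooth solution with $\|Z_0\|\le R$ satisfies

$$\int_0^T\|\nabla p\|^2\le C(T,R)\big(\|Z_0\|^2+\|Z_0\|_4^4\big).$$

*Proof.* We have $\operatorname{div}(U\cdot\nabla U)=2\operatorname{div}(vU_y)$. Hence $\nabla p=\nabla p_1+\nabla\Delta^{-1}\theta_y$, where $p_1=-2\Delta^{-1}\operatorname{div}(vU_y)$. Put $Y=\big\||U||U_y|\big\|$. By Plancherel and Hardy–Littlewood–Sobolev,

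$$\|\nabla p_1\|\le2Y,\qquad\|p_1\|_4\le C\|vU_y\|_{4/3}\le C\|U\|_4\|U_y\|.$$

Testing the velocity equation with $|U|^2U$ gives

$$\tfrac14\tfrac d{dt}\|U\|_4^4+Y^2\le-\int\partial_xp_1\,u|U|^2+\int p_1\,\partial_y(v|U|^2)+C\|\theta\|_4\|U\|_4^3 .$$

By (1.5), the first integral is bounded in absolute value by

$$2Y\|u\|_{L^2_yL^\infty_x}\big\||U|^2\big\|_{L^\infty_yL^2_x}\le CY^{3/2}\big(\|u\|\|v_y\|\big)^{1/2}\|U\|_4 .$$

The second is bounded by $3\|p_1\|_4\|U\|_4Y$. Young's inequality yields

$$\tfrac d{dt}\|U\|_4^4+Y^2\le C\big(1+(1+\|U\|^2)\|U_y\|^2\big)\|U\|_4^4+C\|\theta_0\|_4^4 .$$

Now use Gronwall's lemma, (1.4), and $\|\nabla p\|\le2Y+\|\theta_0\|$. ∎

**Proof of Theorem 3.** Constants may depend on $T$ and $R$. Let $I=[t_0,t_0+\tau]$ with $0\le t_0\le T$ and $\tau\le1$. Put

$$M(t)=\|v(t)\|_\infty,\qquad K=\|M\|_{L^3(I)},\qquad\Lambda=1+K,\qquad\mu=\tau^{1/3}.$$

Take $0\le f\in C_c^\infty(I\times\mathbb R^2)$ with $\|f\|_{L^{3/2}(I;L^1)}\le1$. Solve the backward problem

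$$-\rho_t-\operatorname{div}(U\rho)-\rho_{yy}=f,\qquad\rho(t_0+\tau)=0.\tag{2.1}$$

The coefficients are smooth with bounded derivatives, so $\rho$ is smooth and rapidly decreasing. Moreover $\rho\ge0$ and $\|\rho(t)\|_1\le\int_I\|f\|_1\le\mu$. The equation for $v$ gives

$$\int_I\langle f,v\rangle=\langle\rho(t_0),v(t_0)\rangle+\int_I\langle\rho,\theta\rangle-\int_I\langle\rho,p_y\rangle.\tag{2.2}$$

Only the last term needs work.

*Step 1: the marginal of $\rho$.* The function $\sigma(t,y)=\int\rho\,dx$ solves

$$-\sigma_t-\sigma_{yy}=\partial_y\!\int v\rho\,dx+\int f\,dx,$$

and $|\int v\rho\,dx|\le M\sigma$. Let $\Sigma=\|\sigma\|_{L^3(I;L^\infty)}$. Test with $\sigma$ and use $\|\sigma\|_2^2\le\mu\|\sigma\|_\infty$ to get

$$\int_I\|\sigma_y\|_2^2\le\int_IM^2\|\sigma\|_2^2+2\int_I\|f\|_1\|\sigma\|_\infty\le(\mu K^2+2)\Sigma .$$

Also $\|\sigma\|_\infty^{3/2}\le\frac34\int\sigma^{1/2}|\sigma_y|\,dy\le\mu^{1/2}\|\sigma_y\|_2$. Therefore $\Sigma^3\le\mu(\mu K^2+2)\Sigma$, and so

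$$\Sigma\le\sqrt{2\mu}\,\Lambda.\tag{2.3}$$

*Step 2: a negative horizontal norm of $\rho_y$.* Let $\Phi=(\Lambda^2-\partial_x^2)^{-1}\rho$. The kernel of this operator is $e^{-\Lambda|x|}/(2\Lambda)$, so

$$0\le\Phi\le\sigma/(2\Lambda),\qquad|\Phi_x|\le\sigma/2 .$$

Put $D=\langle\rho_y,\Phi_y\rangle=\Lambda^2\|\Phi_y\|^2+\|\Phi_{xy}\|^2$. By (1.5), $\|\Phi_y\|^2_{L^2_yL^\infty_x}\le D/(2\Lambda)$. Test (2.1) with $\Phi$ and drop the nonnegative term $\frac12\langle\rho,\Phi\rangle(t_0)$:

$$\int_ID\le\int_I\big(|\langle\rho u,\Phi_x\rangle|+|\langle\rho v,\Phi_y\rangle|+\langle f,\Phi\rangle\big).$$

The three integrands are bounded respectively by

$$\|u\|_{L^2_yL^\infty_x}\,\mu^{1/2}\|\sigma\|_\infty^{3/2},\qquad M\|\sigma\|_2\,(D/\Lambda)^{1/2},\qquad\Lambda^{-1}\|f\|_1\|\sigma\|_\infty .$$

For the first bound we used $\int\sigma^4dy\le\mu\|\sigma\|_\infty^3$. By (1.4) and (1.5), $\int_I\|u\|^2_{L^2_yL^\infty_x}\le C$. With (2.3) we obtain

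$$\int_ID\le C\big(\mu^{1/2}\Sigma^{3/2}+\Lambda^{-1}\mu K^2\Sigma+\Lambda^{-1}\Sigma\big)\le C\mu^{1/2}\Lambda^2.\tag{2.4}$$

*Step 3: the pressure.* Write $p=p^{\rm lo}+p^{\rm hi}$, cutting the two-dimensional frequency at radius $\Lambda$. Then $\|p_y^{\rm lo}\|_\infty\le C\Lambda\|\nabla p\|$ and $\Lambda\|p^{\rm hi}\|\le\|\nabla p\|$. Consequently

$$|\langle\rho,p^{\rm hi}_y\rangle|=\big|\Lambda^2\langle\Phi_y,p^{\rm hi}\rangle+\langle\Phi_{xy},p^{\rm hi}_x\rangle\big|\le\sqrt{2D}\,\|\nabla p\| .$$

Lemma 2.1 and (2.4) now give

$$\int_I|\langle\rho,p_y\rangle|\le C(\mu+\mu^{1/4})\Lambda .$$

*Step 4: absorption.* Take the supremum over $f$ in (2.2), treating the positive and negative parts of $v$ separately. This gives

$$K\le2\mu\big(M(t_0)+\|\theta_0\|_\infty\big)+C_*\mu^{1/4}(1+K),\qquad C_*=C_*(T,R).$$

Fix $\tau=\tau(T,R)$ so that $C_*\mu^{1/4}\le1/2$. Then $K\le1+4(M(t_0)+R)$.

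Some $t_1\in[t_0+\tau/2,t_0+\tau]$ satisfies $M(t_1)\le(2/\tau)^{1/3}K$, and we repeat the argument from $t_1$. Starting at $t_0=0$, at most $2T/\tau+1$ steps cover $[0,T]$. ∎

## 3. Propagation of the horizontal modulus of continuity

For a smooth solution put

$$g=1+\|v\|_\infty^2+\|\theta\|_\infty^2+\|U_y\|^2,\qquad\mathcal G(t)=\int_0^tg .$$

**Lemma 3.1.** There is an absolute constant $C$ such that, for all $r,t>0$,

$$[Z(t)]_r^2+\int_0^t[Z_y]_r^2\le e^{C\mathcal G(t)}[Z_0]_r^2 .$$

*Proof.* Define $G=(1-r^2\partial_x^2)^{-1}$, $A=1-G=-r^2\partial_x^2G$ and $B=r\partial_xG$. Then $G$ is a contraction on $L^\infty$, and

$$[f]_r^2=\langle f,Af\rangle=\|Af\|^2+\|Bf\|^2 .$$

Let $f$ be a component of $Z$. Since $U\cdot\nabla$ is skew-symmetric,

$$\langle U\cdot\nabla f,Af\rangle=\langle f,U\cdot\nabla Gf\rangle=\langle Af,U\cdot\nabla Gf\rangle .$$

Using $u_x=-v_y$, the horizontal part equals

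$$-r^2\int u\,(Gf)_x(Gf)_{xx}=\tfrac12\int u_x(Bf)^2=\int v\,Bf\,Bf_y .$$

In the vertical part, write $v=Av+Gv$ and integrate by parts in $x$ in the term containing $Gv$. The result is the identity

$$\langle U\cdot\nabla f,Af\rangle=\int(v+Gv)\,Bf\,Bf_y+\int\big(Av\,Af+Bv\,Bf\big)\,Gf_y.\tag{3.1}$$

The first integral is bounded by $2\|v\|_\infty[Z]_r[Z_y]_r$.

If $f=v$ or $f=\theta$, integrate by parts in $y$ in the second integral. This bounds it by $C\|f\|_\infty[Z]_r[Z_y]_r$.

If $f=u$, use (1.5) and $u_x=-v_y$ instead:

$$\Big|\int Av\,Au\,Gu_y\Big|\le\|Av\|_{L^\infty_yL^2_x}\|Au\|_{L^2_yL^\infty_x}\|u_y\|\le\|u_y\|\,[Z]_r[Z_y]_r .$$

The same bound holds with $B$ in place of $A$.

Now test (1.1) with $AZ$. The pressure drops out, and $|\langle\theta,Av\rangle|\le[Z]_r^2$. Young's inequality gives $\frac d{dt}[Z]_r^2+[Z_y]_r^2\le Cg[Z]_r^2$, and Gronwall's lemma concludes. ∎

**Proposition 3.2.** A smooth solution whose datum satisfies (a) or (b) has $\mathcal G(T)\le C(T,R)$. It therefore satisfies (1.3).

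*Proof.* Case (b) follows from Theorem 3, the maximum principle for $\theta$, and (1.4).

In case (a), let $P_j$ restrict to $2^{j-1}<|\xi|\le2^j$ for $j\ge1$, and let $P_0$ restrict to $|\xi|\le1$. Bernstein's inequality and (1.5) give

$$\|P_jf\|_\infty\le C2^{j/2}\|P_jf\|^{1/2}\|P_jf_y\|^{1/2}.$$

For $j\ge1$ we have $\|P_jf\|\le C[f]_{2^{-j}}$. So for $t\le1$, Lemma 3.1 and (1.4) imply

$$\|Z\|_{L^4(0,t;L^\infty)}\le CR+Ce^{C\mathcal G(t)}\sum_{j\ge1}2^{j/2}[Z_0]_{2^{-j}}\le CRe^{C\mathcal G(t)}.\tag{3.2}$$

It follows that $\mathcal G(t)\le C_0(R)+C\sqrt t\,R^2e^{C\mathcal G(t)}$. By continuity, $\mathcal G(t_R)\le C_0(R)+1$ for some $t_R\in(0,1]$ depending only on $R$.

By (3.2) there is a time $t_0\le t_R$ with $\|Z(t_0)\|_\infty\le C(R)$. Apply case (b) from $t_0$. ∎

## 4. Existence: proof of Theorem 1(i)

Mollify $Z_0$ with a nonnegative kernel. This gives data $Z_0^n\to Z_0$ in $L^2$ which satisfy the same hypothesis (a) or (b), and $[Z^n_0]_r\le[Z_0]_r$. The corresponding smooth solutions $Z^n$ satisfy (1.3), (1.4) and $\mathcal G(T)\le C$, uniformly in $n$.

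The derivatives $Z_t^n$ are bounded in $L^\infty(0,T;H^{-3})$. Along a subsequence, therefore, $Z^n(t)\rightharpoonup Z(t)$ in $L^2$ for every $t$, and $Z$ is weakly continuous.

For fixed $r$, the sequence $GZ^n$ is bounded in $L^2(0,T;H^1)$. By the Aubin–Lions lemma it converges in $L^2(0,T;L^2_{\rm loc})$. On the other hand,

$$\|Z^n-GZ^n\|\le[Z^n]_r\le C[Z_0]_r,$$

and the right side tends to $0$ as $r\to0$. Hence $Z^n\to Z$ in $L^2(0,T;L^2_{\rm loc})$, and $Z$ solves the equations.

For $L\ge1$, let $\phi_L$ be a standard cutoff equal to $0$ on the ball of radius $L$ and to $1$ outside the ball of radius $2L$. Then

$$\frac d{dt}\int\phi_L|\theta^n|^2\le\frac CL\big(\|\theta^n\|_\infty\|U^n\|\|\theta^n\|+\|\theta^n\|^2\big).$$

The time integral of the right side is $O(1/L)$, uniformly in $n$. So $\theta^n\to\theta$ in $L^2(0,T;L^2)$, and the right side of (1.2) passes to the limit. Weak lower semicontinuity gives (1.2) and (1.3). ∎

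## 5. Uniqueness and continuous dependence

**Proposition 5.1.** Let $Z$ be a Leray solution satisfying (1.3), with $Z_0\in H^{1/2,0}$. For all $T,\varepsilon>0$ there is $\delta>0$ with the following property. If $Z'$ is a Leray solution and $\|Z'(0)-Z_0\|\le\delta$, then

$$\|Z'(t)-Z(t)\|^2+d(t)\le\varepsilon\qquad(0\le t\le T).$$

Here $d(t)\ge0$ is the right side minus the left side of (1.2) for $Z'$.

We compare $Z'$ with a truncation of $Z$ at horizontal frequency $2^j$. The norm is of type $H^{-1/2}$ below that frequency and a multiple of $L^2$ above it. The index $j$ is lowered as time advances.

### 5.1 Norms

Let $j\ge2$, $N=2^j$ and $\langle\xi\rangle=1+|\xi|$. Constants in this section do not depend on $j$ or $Z'$. Define

$$m=\max\big(\langle\xi\rangle^{-1},N^{-1}\big),\qquad m^\circ=m-N^{-1},\qquad\tilde m=m\,\mathbf 1_{\langle\xi\rangle\le N}.$$

Thus $0\le m^\circ\le\tilde m$. We identify symbols with Fourier multipliers in $x$. For functions of $x$ put

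$$|f|_-=\|m^{1/2}\hat f\|_{L^2},\qquad|f|_+=\|m^{-1/2}\hat f\|_{L^2},\qquad|f|_\sharp=\|\langle\xi\rangle m^{1/2}\hat f\|_{L^2}.$$

The $L^2_y$ norms of these quantities are written $\|f\|_-$, $\|f\|_+$ and $\|f\|_\sharp$.

The norms $|\cdot|_-$ and $|\cdot|_+$ are dual, and $|mf|_+=|f|_-$. We also have

$$|f|_+\le N|f|_-,\qquad|f|_+\le C\|f\|_{H^{1/2}},\qquad|f|_+\le|f|_\sharp .$$

The last inequality is an equality if $\hat f$ is supported in $\langle\xi\rangle\le N$. Since $\int\langle\xi\rangle^{-2}m^{-1}d\xi=2\log N+2$,

$$\|\hat f\|_{L^1}\le C\sqrt j\,|f|_\sharp,\qquad\|\mathbf 1_{\langle\xi\rangle\le N}\hat f\|_{L^1}\le C\sqrt j\,|f|_+.\tag{5.1}$$

Next,

$$m^{-1/2}(\xi+\xi')\le m^{-1/2}(\xi)+\mathbf 1_{\langle\xi\rangle\le N}\,m^{-1/2}(\xi').$$

Young's convolution inequality and (5.1) give the first estimate below. The second follows by duality.

$$|f\phi|_+\le C\sqrt j\,|f|_+|\phi|_\sharp,\qquad|f\phi|_-\le C\sqrt j\,|f|_-|\phi|_\sharp.\tag{5.2}$$

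All these norms depend only on the modulus of the Fourier transform.

Let $S=S_j$ have an even symbol $\chi$ with $0\le\chi\le1$ and $|\chi'|\le C/N$, equal to $1$ for $|\xi|\le N/4$ and to $0$ for $|\xi|\ge N/2$. Set

$$b^2=1+\|Z\|_{H^{1/2,0}}^2+\|Z_y\|_{H^{1/2,0}}^2,\qquad\beta_j^2=N\big([Z]_{1/N}^2+[Z_y]_{1/N}^2\big),\qquad c_j=N[Z_0]_{1/N}^2+2^{-j}.$$

The hypotheses give

$$\int_0^Tb^2<\infty,\qquad\sum_jc_j<\infty,\qquad\sup_{t\le T}N[Z]_{1/N}^2+\int_0^T\beta_j^2\le Cc_j.\tag{5.3}$$

Let $f^h$ be the part of $f$ with $|\xi|\ge N/8$. Then

$$\|f^h\|\le C[f]_{1/N},\qquad\|f^h\|_-\le CN^{-1/2}[f]_{1/N}.\tag{5.4}$$

### 5.2 The relative energy

Put $W=Z'-SZ$, $V=U'-U$ and $E_j=\|W\|_-^2+d/N$. We claim that $E_j$ is absolutely continuous and that

$$\tfrac12\tfrac d{dt}E_j+\|W_y\|_-^2=\langle W_3,mW_2\rangle+I_1+I_2+I_3,\tag{5.5}$$

where

$$I_1=\langle U'\cdot\nabla m^\circ W,W\rangle,\qquad I_2=-\langle V\cdot\nabla SZ,mW\rangle,$$

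$$I_3=\langle S\operatorname{div}(U\otimes Z)-\operatorname{div}(U\otimes SZ),mW\rangle .$$

To justify this, let $Q$ be a multiplier with bounded, compactly supported symbol. It maps $L^1_x$ to $L^2_x$. By (1.5), $QZ$ and $QZ'$ belong to $L^2_tH^1\cap H^1_tH^{-1}$. Now

$$E_j=\langle W,m^\circ W\rangle+N^{-1}\big(\|Z'\|^2+d-2\langle Z',SZ\rangle+\|SZ\|^2\big).$$

The sum $\|Z'\|^2+d$ can be differentiated by the definition of $d$. The other terms can be differentiated by the Lions–Magenes lemma.

Put $F=S\operatorname{div}(U\otimes Z)-U'\cdot\nabla SZ$, which lies in $L^1_tL^2$ by (1.5). Then

$$W_t-W_{yy}+\mathbb P\operatorname{div}(U'\otimes W)=\mathbb P\big(F+(0,W_3,0)\big).$$

Test this equation with $m^\circ W$. For the remaining part of $E_j$, the identity $\langle U'\cdot\nabla SZ,SZ\rangle=0$ gives

$$\tfrac12\tfrac d{dt}\big(\|W\|^2+d\big)+\|W_y\|^2=\langle W_3,W_2\rangle+\langle F,W\rangle .$$

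Adding $N^{-1}$ times this identity proves (5.5), because $\langle F,mW\rangle=I_2+I_3$.

Below, $\int_*$ denotes integration over $y\in\mathbb R$ and over the plane $\xi_0+\xi_1+\xi_2=0$.

**Estimate of $I_1$.** Write the term containing $u'$ in Fourier variables, with $u'$ at frequency $\xi_0$, and symmetrize in the two copies of $W$. This produces the factor $\frac i2(\xi_1+\xi_2)\,\omega\,\hat u'(\xi_0)$, where

$$\omega=\frac{\xi_1m^\circ(\xi_1)+\xi_2m^\circ(\xi_2)}{\xi_1+\xi_2}.$$

By incompressibility the factor equals $\frac12\omega\,\partial_y\hat v'(\xi_0)$. If $|\xi_1|\le|\xi_2|$, then

$$\omega=m^\circ(\xi_2)+\xi_1\frac{m^\circ(\xi_1)-m^\circ(\xi_2)}{\xi_1+\xi_2},\qquad0\le m^\circ(\xi_1)-m^\circ(\xi_2)\le\tilde m(\xi_1)\frac{|\xi_1+\xi_2|}{\langle\xi_2\rangle}.$$

By symmetry, $|\omega|\le2\tilde m(\xi_1)+2\tilde m(\xi_2)$ everywhere. Integrate by parts in $y$ and add the term $\langle v'm^\circ W_y,W\rangle$. We get

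$$|I_1|\le C\int_*\big(\tilde m(\xi_1)+\tilde m(\xi_2)\big)|\hat v'(\xi_0)|\,|\hat W(\xi_1)|\,|\hat W_y(\xi_2)| .$$

Since $|\tilde mf|_\sharp\le|f|_-$, (5.2) bounds this by $C\sqrt j\,\sup_y|v'|_+\,\|W\|_-\|W_y\|_-$. Finally $v'=Sv+W_2$, so (1.5) gives

$$|I_1|\le C\sqrt j\,\big(b+N\|W\|_-^{1/2}\|W_y\|_-^{1/2}\big)\|W\|_-\|W_y\|_-.\tag{5.6}$$

**Estimate of $I_2$.** For each $y$, (5.2) gives

$$|V\cdot\nabla SZ|_-\le C\sqrt j\,\big(|V_1|_\sharp|Z|_++|V_2|_-|Z_y|_+\big).$$

By $\partial_xV_1=-\partial_yV_2$ and (1.5), both $\|V_1\|_\sharp$ and $\sup_y|V_2|_-$ are at most $\|V\|_-+\|V_y\|_-$. Also $\sup_y|Z|_++\|Z_y\|_+\le Cb$. Since $V=(W_1,W_2)-(1-S)U$, (5.4) yields

$$|I_2|\le C\sqrt j\,b\,\big(\|W\|_-+\|W_y\|_-+\beta_j/N\big)\|W\|_-.\tag{5.7}$$

**Estimate of $I_3$.** Up to a constant factor,

$$I_3=\int_*\big(\chi(\xi_2)-\chi(\xi_1)\big)\Big(-i\xi_2\hat u(\xi_0)\hat Z(\xi_1)+\partial_y\big(\hat v(\xi_0)\hat Z(\xi_1)\big)\Big)\cdot m(\xi_2)\hat W(\xi_2).$$

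On the set $\Omega=\{\chi(\xi_1)\ne\chi(\xi_2)\}$ we have $\min(|\xi_1|,|\xi_2|)<N/2$ and $\max(|\xi_1|,|\xi_2|)>N/4$.

On $\Omega$ we also have $|\xi_2||\chi(\xi_2)-\chi(\xi_1)|\le C|\xi_0|$. For $|\xi_2|\le N$ this follows from the bound on $\chi'$. For $|\xi_2|>N$ it follows from $|\xi_0|\ge|\xi_2|/2$. As $|\xi_0\hat u|=|\hat v_y|$, we obtain

$$|I_3|\le C\int_*\mathbf 1_\Omega\big(|\hat Z_y(\xi_0)||\hat Z(\xi_1)|+|\hat Z(\xi_0)||\hat Z_y(\xi_1)|\big)\,m(\xi_2)|\hat W(\xi_2)| .$$

On $\Omega$, the smallest of the three frequencies is below $N/2$ and the other two exceed $N/8$. Put the factor with the smallest frequency in $L^1_\xi$, using (5.1), and the other two in $L^2_\xi$. Since $\|f^h\|_{L^2_x}\le CN^{-1/2}|f|_+$,

$$|I_3|\le C\sqrt{j/N}\int\big(|Z|_+\|Z^h_y\|_{L^2_x}+|Z_y|_+\|Z^h\|_{L^2_x}\big)|W|_-\,dy .$$

Apply (1.5) to the undifferentiated factors of $Z$, and then (5.4):

$$|I_3|\le C\sqrt j\,b\,(\beta_j/N)\,\|W\|_-.\tag{5.8}$$

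Combining (5.5)–(5.8) with Young's inequality gives

$$\tfrac d{dt}E_j\le C\big(jb^2E_j+j^2N^4E_j^3+N^{-2}\beta_j^2\big).\tag{5.9}$$

### 5.3 Proof of Proposition 5.1

Put $e_j=4^jE_j$. There is a constant $C_1$ such that

$$\tfrac d{dt}e_j\le C_1(j+j^2e_j^2)\,b^2e_j+\psi_j,\qquad\psi_j\ge0,\quad\int_0^T\psi_j\le C_1c_j,\tag{5.10}$$

$$e_j(t)\le\tfrac35e_{j+1}(t)+C_1c_j,\tag{5.11}$$

$$e_j(0)\le C_1c_j\quad\text{if }\ \|Z'(0)-Z_0\|^2\le4^{-j}c_j.\tag{5.12}$$

Indeed, (5.10) follows from (5.9), (5.3) and $b\ge1$. Inequality (5.12) follows from $m\le1$ and (5.4). For (5.11), note that the weight $m$ at level $j$ is at most twice the weight at level $j+1$. So, by (5.3) and (5.4),

$$E_j^{1/2}\le\sqrt2\,E_{j+1}^{1/2}+\|(S_{j+1}-S_j)Z\|_-\le\sqrt2\,E_{j+1}^{1/2}+C2^{-j}c_j^{1/2}.$$

Thus $e_j^{1/2}\le2^{-1/2}e_{j+1}^{1/2}+Cc_j^{1/2}$, which implies (5.11).

Define

$$a_j=4C_1\sum_{i\ge j}\Big(\frac9{10}\Big)^{i-j}c_i,\qquad\tau_j=\frac{\log(3/2)}{C_1(j+j^2a_j^2)} .$$

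Then $a_j=\frac9{10}a_{j+1}+4C_1c_j$ and $\sum a_j<\infty$. The sum of $1/j$ over the indices with $a_j>j^{-1/2}$ is therefore finite. For all other indices, $\tau_j\ge\log(3/2)/(2C_1j)$. Hence

$$\sum_j\tau_j=\infty .$$

*Claim.* If $e_j(t_*)\le\frac35a_{j+1}+C_1c_j$, then $e_j(t)<a_j$ for all $t\in[t_*,T]$ with $\int_{t_*}^tb^2\le\tau_j$.

As long as $e_j\le a_j$ on this interval, (5.10) and Gronwall's lemma give

$$e_j\le\tfrac32\big(\tfrac35a_{j+1}+2C_1c_j\big)=a_j-C_1c_j .$$

The claim follows by continuity.

Given $J\ge2$, choose $k\ge J$ with $\sum_{j=J}^k\tau_j\ge\int_0^Tb^2$, and let $\delta^2=4^{-k}c_k$. By (5.12), the claim applies with $j=k$ and $t_*=0$. At the end of the resulting interval, (5.11) lets us apply it with $j=k-1$, and so on. These intervals cover $[0,T]$ before the index falls below $J$.

Thus for each $t\le T$ there is $j\ge J$ with $e_j(t)\le a_j$. For that $j$, using $m\ge1/N$,

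$$\|Z'-Z\|^2+d\le2NE_j+2\|(1-S)Z\|^2\le C2^{-j}(a_j+c_j)\le C2^{-J}.$$

Choosing $J$ large proves the proposition. ∎

### 5.4 Proof of Theorem 1(ii) and (iii)

Proposition 5.1 gives uniqueness and stability in $L^2$. Taking $Z'=Z$ gives $d\equiv0$. Hence $\|Z(t)\|$ is continuous, and weak continuity implies $Z\in C([0,\infty);L^2)$. This proves (ii).

For (iii), continuity of $t\mapsto Z(t)$ in $\mathcal X$ follows from continuity in $L^2$, the bound (1.3), and dominated convergence in $r$.

Let $Z_0^n\to Z_0$ in $\mathcal X$. These data are bounded in $\mathcal B^{1/2}_1$, and $\varepsilon_n=\sup_{t\le T}\|Z^n-Z\|\to0$ by (ii). By (1.3),

$$\sup_{t\le T}[Z^n-Z]_r\le C[Z_0^n-Z_0]_r+\min\big(\varepsilon_n,\,C[Z_0]_r\big).$$

Multiply by $r^{-s}$ and take the $L^q(dr/r)$ norm. Both terms tend to zero, the second by dominated convergence. ∎

## 6. Norm inflation: proof of Theorem 2

A thin vertical jet can have small $\mathcal B^s_q$ norm while its axial velocity follows any prescribed solution of Burgers' equation. A rarefaction wave on the axis compresses the fluid horizontally. This raises the norm of a still thinner temperature profile.

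Fix an even $h\in C_c^\infty(\mathbb R)$ with $h(0)=1$ and $\int h=0$. Its primitive $\int_0^xh$ is compactly supported. Fix $\zeta\in C_c^\infty(\mathbb R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Let

$$\Gamma(y,\tau)=(4\pi\tau)^{-1/2}e^{-y^2/(4\tau)},\qquad\Theta_0(X,y)=h(X)\Gamma(y,2),\qquad c_0=\tfrac14\|\Theta_0\|^2 .$$

Let $\eta,T>0$. They will be chosen at the end. We shall use the scaling rule

$$|f(\cdot/a,\cdot/a')|_{s,q}=a^{1/2-s}(a')^{1/2}|f|_{s,q}.\tag{6.1}$$

**Step 1: a test function.** Put $\lambda=1+t$ and $V^\infty=(-X,y)/\lambda$. Direct differentiation shows that $h(\lambda X)\Gamma(y/\lambda,1+1/\lambda)$ is annihilated by $\partial_t+V^\infty\cdot\nabla+\partial_y^2$. Hence, for $L$ large, the function

$$\varphi(t,X,y)=h(\lambda X)\,\Gamma(y/\lambda,1+1/\lambda)\,\zeta(y/L)$$

satisfies

$$\langle\Theta_0,\varphi(0)\rangle\ge3c_0,\qquad\|\Theta_0\|_\infty\big\|\varphi_t+V^\infty\cdot\nabla\varphi+\varphi_{yy}\big\|_{L^1((0,T)\times\mathbb R^2)}\le c_0.\tag{6.2}$$

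Let $r=1/(1+T)$. The quantity $\|\varphi(T)\|^2+r^{-2}\|\partial_X^{-1}\varphi(T)\|^2$ is bounded independently of $T$ and $L$. By Cauchy–Schwarz in Fourier variables and the monotonicity of $[f]_r$,

$$|\langle f,\varphi(T)\rangle|\le C[f]_r\le C_2(1+T)^{-s}|f|_{s,q},\tag{6.3}$$

where $C_2$ depends only on $h,s,q$.

**Step 2: a Burgers solution.** Let $w$ be the global smooth solution of

$$w_t+ww_y=w_{yy},\qquad w_0(y)=y\,\zeta(y/L').$$

The Cole–Hopf formula gives $w=-2\partial_y\log\Psi$, where $\Psi=e^{t\partial_y^2}\exp\big(-\frac12\int_0^yw_0\big)$.

The initial value of $\Psi$ lies in $(0,1]$ and equals $e^{-y^2/4}$ for $|y|\le L'$. So, as $L'\to\infty$, $\Psi\to\lambda^{-1/2}e^{-y^2/(4\lambda)}$ together with all $y$-derivatives, uniformly on compact subsets of $[0,T]\times\mathbb R$. Thus $w\to y/\lambda$ in the same sense.

Fix $L'$ so large that $V=(-Xw_y,w)$ satisfies

$$\|\Theta_0\|_\infty\big\|(V-V^\infty)\cdot\nabla\varphi\big\|_{L^1((0,T)\times\mathbb R^2)}\le c_0.\tag{6.4}$$

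From now on, constants $C$ may depend on $\eta$, $T$ and $w_0$, but not on the integer $n\to\infty$.

**Step 3: the data.** Put

$$h_n(x)=\frac1n\sum_{k=n+1}^{2n}h(2^kx),\qquad U_0^n=\Big(-w_0'(y)\int_0^xh_n,\ \ w_0(y)h_n(x)\Big).$$

This field is smooth, compactly supported and divergence free. We have

$$[U_0^n]_r\le\frac Cn\sum_{k=n+1}^{2n}2^{-k/2}\min(1,2^kr).$$

It follows that $|U_0^n|_{s,q}\le C\gamma$, where

$$\gamma=2^{-n(1/2-s)}\quad\text{if }s<\tfrac12,\qquad\gamma=n^{1/q-1}\quad\text{if }s=\tfrac12 .$$

For $s<1/2$ this is the triangle inequality. For $s=1/2$, note that $\sum_k\min\big((2^kr)^{-1/2},(2^kr)^{1/2}\big)$ is $O(1)$ in $L^\infty$ and $O(n)$ in $L^1(dr/r)$. Under the hypotheses of Theorem 2, $\gamma\to0$.

Set

$$\delta=2^{-3n},\qquad\ell=\gamma^{3/2},\qquad\alpha=\eta\,\ell^{2+s}\delta^{s-1/2},\qquad\theta_0^n=\alpha\,\Theta_0(x/\delta,y).$$

In both cases $\delta^{1/2-s}\ge\gamma^3=\ell^2$. Hence $\alpha\le\eta\ell^s\to0$.

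Let $Z^n$ be the smooth solution with these data. By symmetry and uniqueness $u^n$ is odd in $x$, so it vanishes on $x=0$.

The data are bounded in $L^\infty$ and tend to zero in $L^2$ and $L^4$. Moreover

$$\|\partial_xZ_0^n\|\le C(2^n+\alpha\delta^{-1/2})=o(\delta^{-1/2}).$$

Apply Proposition 3.2 in case (b), divide (1.3) by $r^2$, and let $r\to0$. Together with Lemma 2.1, this gives

$$\sup_{t\le T}\|Z^n_x\|^2+\int_0^T\|Z^n_{xy}\|^2=o(\delta^{-1}),\qquad\int_0^T\|\nabla p^n\|^2\to0.\tag{6.5}$$

**Step 4: the velocity near the axis.** The trace $w^n=v^n|_{x=0}$ solves

$$w^n_t+w^nw^n_y-w^n_{yy}=F^n:=(\theta^n-p_y^n)|_{x=0},\qquad w^n(0)=w_0 .$$

Use the first inequality of (1.5) with $x$ and $y$ exchanged. It gives

$$\|p^n_y|_{x=0}\|_{H^{-1}(\mathbb R)}\le\|\nabla p^n\|,\qquad\|\theta^n|_{x=0}\|_{L^2(\mathbb R)}^2\le\|\theta^n\|\,\|\theta^n_x\|\le C\alpha\delta^{1/2}\|\theta^n_x\| .$$

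By (6.5), $F^n\to0$ in $L^2(0,T;H^{-1})$. The difference $z=w^n-w$ vanishes at $t=0$ and satisfies

$$\tfrac12\tfrac d{dt}\|z\|_2^2+\|z_y\|_2^2\le\tfrac12\|w_y\|_\infty\|z\|_2^2+\|F^n\|_{H^{-1}}\|z\|_{H^1}.$$

Therefore $w^n\to w$ in $L^2(0,T;H^1(\mathbb R))$. By (6.5) again,

$$\big\|v^n|_{x=\delta X}-w^n\big\|^2_{L^2_tH^1_y}\le\delta|X|\int_0^T\big(\|v^n_x\|^2+\|v^n_{xy}\|^2\big)\to0,$$

uniformly for bounded $X$.

Define $V^n(t,X,y)=(\delta^{-1}u^n,v^n)(t,\delta X,y)$. This field is divergence free in $(X,y)$. Its first component equals $-\int_0^Xv_y^n(t,\delta X',y)\,dX'$. We conclude that

$$V^n\to V\quad\text{in }L^2_{\rm loc}([0,T]\times\mathbb R^2).\tag{6.6}$$

**Step 5: growth of the temperature.** The function $\Theta^n=\alpha^{-1}\theta^n(t,\delta X,y)$ solves

$$\Theta^n_t+V^n\cdot\nabla\Theta^n=\Theta^n_{yy},\qquad\Theta^n(0)=\Theta_0 .$$

It satisfies $|\Theta^n|\le\|\Theta_0\|_\infty$, and

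$$\langle\Theta^n(T),\varphi(T)\rangle=\langle\Theta_0,\varphi(0)\rangle+\int_0^T\langle\Theta^n,\varphi_t+V^n\cdot\nabla\varphi+\varphi_{yy}\rangle .$$

By (6.2), (6.4) and (6.6), the lower limit of the left side is at least $c_0$. Then (6.3) gives

$$\liminf_{n\to\infty}|\Theta^n(T)|_{s,q}\ge c_0C_2^{-1}(1+T)^s.\tag{6.7}$$

**Step 6: rescaling.** The functions

$$\tilde U^n=\ell^{-1}U^n\big(t/\ell^2,x/\ell,y/\ell\big),\qquad\tilde\theta^n=\ell^{-3}\theta^n\big(t/\ell^2,x/\ell,y/\ell\big)$$

also solve (1.1). Their initial values satisfy

$$\|\tilde U^n(0)\|=\|U_0^n\|\to0,\qquad|\tilde U^n(0)|_{s,q}\le C\ell^{-s}\gamma\le C\gamma^{1/4}\to0,\qquad\|\tilde\theta^n(0)\|=\eta(\ell\delta)^s\|\Theta_0\|\to0 .$$

By (6.1) and the choice of $\alpha$,

$$|\tilde\theta^n(\ell^2t)|_{s,q}=\ell^{-2-s}\alpha\,\delta^{1/2-s}|\Theta^n(t)|_{s,q}=\eta\,|\Theta^n(t)|_{s,q}.$$

Given $\varepsilon$, first choose $\eta$ with $\eta|\Theta_0|_{s,q}<\varepsilon/2$. Then choose $T$ with $\eta c_0C_2^{-1}(1+T)^s>1/\varepsilon$. By (6.7), for large $n$ the solution $(\tilde U^n,\tilde\theta^n)$ and the time $t_\varepsilon=\ell^2T$ have all the required properties. ∎
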